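\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=*,label=(\roman*)}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\ahat}{\hat{\mathcal A}}
\newcommand{\fib}{\mathrm{Fib}^h_{M,k}}
\newcommand{\scpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
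\DeclareMathOperator{\haut}{hAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSTop}{\mathrm{BSTop}}

\begin{document}

\title[Manifold bundles over spheres beyond the unblocking range]{Characteristic numbers of manifold bundles over spheres beyond the unblocking range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed simply connected manifold $M$ of dimension $d\ge6$, we compute the space of rational cobordism classes of smooth fiber homotopy trivial $M$-bundles over $S^k$, without assuming that $k$ is small. The result holds for all $k\ne d-2$ if $d$ is odd, and for all but at most two values of $k$ if $d$ is even. If $4$ divides $d$, we assume that $M$ is Spin. The bundles are constructed by embedding calculus. In odd dimensions the answer also depends on a vanishing theorem for the top Pontryagin class. As an application, we find new elements of infinite order in homotopy groups of spaces of positively curved metrics.
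\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M$ be a closed, oriented, simply connected smooth manifold of dimension $d\ge6$, and let $k\ge1$ satisfy $d+k=4m$. Which Pontryagin numbers occur for the total space of a smooth, fiber homotopy trivial bundle $M\to E\to S^k$? As in \cite{Frenck}, we call $c\in H^{4m}(\BSO;\bbQ)$ \emph{$h$-spherical for $M$} if $\scpr{c(TE),[E]}\neq0$ for some such bundle, and we write $\fib\subset\Omega_{4m}\otimes\bbQ$ for the span of the classes $[E]$. Frenck \cite[Theorem A]{Frenck} determined the $h$-spherical monomials for $k\le\min(\frac{d+2}3,\frac{d-3}2)$. We treat arbitrary classes $c$ and almost all $k$.

Put $n=\lfloor d/2\rfloor$. Regarding $c$ as a polynomial in the Pontryagin classes, we define a vector space and a linear form on it by
\[
V_{M,k}=\bigoplus_{i=1}^{n-1}H^{4i-k}(M;\bbQ),\qquad
\delta_Mc\,(x)=\sum_{i=1}^{n-1}\Bigl\langle x_i\cup\frac{\partial c}{\partial p_i}(TM),[M]\Bigr\rangle .
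\]
Let $\Phi(x)\in\Omega_{4m}\otimes\bbQ$ be the class with Pontryagin numbers $c\mapsto\delta_Mc(x)$, and let $\calL_m$ be the Hirzebruch polynomial. Our main result reads as follows.

\begin{bigthm}\label{thm:main}
Assume that $k\ne d-2$ if $d$ is odd, that $k\notin\{2d-8,2d-6,2d-4\}$ if $d$ is even, and that $M$ is Spin if $4\mid d$. Then
\[\fib=\Phi(\ker\delta_M\calL_m).\]
In particular, a class $c\in H^{4m}(\BSO;\bbQ)$ is $h$-spherical for $M$ if and only if $\delta_Mc$ is not a multiple of $\delta_M\calL_m$.
\end{bigthm}

\noindent For $k\le d-3$ the criterion takes the form found by Frenck.

\begin{bigcor}\label{cor:monomials}
Let $k\le d-3$, and assume that $M$ is Spin if $4\mid d$.
\begin{enumerate}
\item A monomial $p_{i_1}\cdots p_{i_s}\ne p_m$ of degree $4m$ is $h$-spherical for $M$ if and only if deleting one of its factors leaves a class that is nonzero on $TM$.
\item Each of $p_m$ and $\ahat_m$ is $h$-spherical for $M$ if and only if $M$ has a nonzero rational Pontryagin class. If $p_j(TM)$ is the first one, there is a fiber homotopy trivial bundle whose nonzero monomial Pontryagin numbers are exactly $p_jp_{m-j}$ and $p_m$.
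\end{enumerate}
\end{bigcor}

\noindent The bound in (ii) is optimal. For $k>d-2$ the class $p_m$ is never $h$-spherical, and Example~\ref{ex:sharp} shows that (ii) can fail for $k=d-2$.

The existence part of Theorem~\ref{thm:main} holds at the level of cohomology classes. Let $u\in H^k(S^k)$ be the fundamental class.

\begin{bigthm}\label{thm:realize}
Assume that $k\le2d-10$ if $d$ is even, and that $(d,k)\neq(7,5)$. Let $x\in\ker\delta_M\calL_m$. If $M$ is not Spin and $4\mid d$, assume that the component of $x$ in $H^0(M;\bbQ)$ is zero. Then there are an integer $\lambda\ge1$ and a smooth fiber homotopy trivial $M$-bundle $E\to S^k$ with
\[p_i(TE)=1\times p_i(TM)+\lambda\, u\times x_i\quad\text{for all }i,\]
where $x_i=0$ for $i\ge n$.
\end{bigthm}

\begin{rem}
Three cases are not settled here.
\begin{enumerate}
\item For even $d$ and $k\in\{2d-8,2d-6,2d-4\}$ we only prove the inclusion $\fib\subset\Phi(\ker\delta_M\calL_m)$. As $4\mid d+k$, this concerns at most two values of $k$ for each $d$.
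\item For odd $d\ge9$ and $k=d-2$, our proofs show that $\fib$ contains $\Phi(\ker\delta_M\calL_m)$ with codimension at most one.
\item If $4\mid d$, $k\le 2d-10$ and $M$ is not Spin, they show that $\fib$ lies in $\Phi(\ker\delta_M\calL_m)$ with codimension at most one. In Frenck's range, the block bundle construction of \cite{Frenck} gives equality.
\end{enumerate}
\end{rem}

\begin{example}
The space $V_{M,k}$ vanishes for $k>2d-4$, so then $\fib=0$. This bound is sharp up to an additive constant. Let $M=\mathbb{HP}^j$ and let $8\le k\le2d-12$ be divisible by $4$. Then $\dim V_{M,k}\ge3$, and the numbers $p_ip_1^{m-i}$ show that $\Phi$ is injective. Hence $\dim\fib\ge2$.
\end{example}

\subsection{A vanishing result in odd dimensions}
A vector bundle of rank $2n+1$ can have nonzero $p_n$, so one would expect $V_{M,k}$ to have a summand for $i=n$ when $d$ is odd. The next theorem explains its absence.

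\begin{bigthm}\label{thm:vanishing}
Let $d=2n+1$, let $E\to S^k$ be a smooth $M$-bundle, and let $h\colon E\to M$ be the projection given by a fiber homotopy trivialization. Then
\[\scpr{p_n(TE)\cup h^*y,[E]}=0\]
for every class $y\in H^*(M;\bbQ)$ of positive even degree.
\end{bigthm}

\subsection{Sphericity of the \texorpdfstring{$\ahat$}{A-hat}-genus}
Let $\calR_C(M)$ be a $\Diff(M)$-invariant space of metrics of positive scalar curvature, for instance those of positive Ricci or positive sectional curvature.

\begin{bigcor}\label{cor:curvature}
Let $M$ be Spin, let $k$ be as in Theorem~\ref{thm:main}, and let $g\in\calR_C(M)$. If $\delta_M\ahat_m$ is not a multiple of $\delta_M\calL_m$, then the orbit map
\[\pi_{k-1}(\Diff(M))\longrightarrow\pi_{k-1}(\calR_C(M),g)\]
has infinite image. This applies when $k\le d-3$ and $M$ has a nonzero rational Pontryagin class. It also applies to $M=\mathbb{OP}^2$ for $k=16$ and $k=20$.
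\end{bigcor}

\noindent Thus $\pi_{15}$ and $\pi_{19}$ of the space of positively curved metrics on $\mathbb{OP}^2$ contain elements of infinite order. For $\pi_3$, $\pi_7$ and $\pi_{11}$ see \cite{Frenck,MandalSarkar}.

\subsection{Earlier work and outline of the argument}
Following Krannich--Kupers--Randal-Williams \cite{KKRW}, Frenck builds block bundles by surgery and then turns them into fiber bundles. The second step needs $k$ to lie in the concordance stable range, or in a range depending on the connectivity of $M$. Goodwillie--Krannich--Kupers \cite[Corollary C]{GKK} have since shown that the rational stable range is $d-4$ for simply connected Spin manifolds with $d>9$. For these manifolds, Corollary~\ref{cor:monomials} is therefore essentially within reach of that method. For $k\ge d$ there are block bundles whose Pontryagin classes cannot be those of a smooth fiber bundle.

The work closest to ours is that of Krannich--Kupers \cite{KKPW}. For $2$-connected manifolds of dimension at least $13$ with $2$-connected boundary, they prove a rational unblocking theorem for \emph{topological} bundles with no bound on $k$ \cite[Theorem D]{KKPW}. In even dimensions, their theorem can be combined with smoothing theory and \cite{KRW} to approach Theorem~\ref{thm:realize} for such fibers. Our first step is their idea, which goes back to Weiss \cite{Weiss}: the Pontryagin classes are rationally invisible to the little discs operad, so embedding calculus lets one twist the tangent bundle.

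What we add is the passage to fibers with $\pi_2\neq0$, including non-Spin ones, in all dimensions $d\ge6$, and the solution in odd dimensions, including Theorem~\ref{thm:vanishing}.

The twisting gives a family of embeddings of the complement of a $2$-skeleton. By comparing two disjoint copies of this skeleton, we move the obstruction to extending the family into a disc. This step is an elementary substitute for the tangential $2$-type invariance of \cite{KKDisc}. Non-Spin and odd-dimensional fibers are handled by working in even-dimensional Spin submanifolds. The remaining obstruction lies in a homotopy group of $B\Diff_\partial(D^{2n})$, and the results of Kupers--Randal-Williams \cite{KRW} show that the signature detects it. The proof of Theorem~\ref{thm:vanishing} uses a propagator, as in Kontsevich's integral for the theta graph \cite{Kontsevich}.

\section{Preliminaries}\label{sec:prelim}

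\noindent Cohomology has rational coefficients unless stated otherwise. A subscript $\partial$ indicates maps that are fixed on the boundary. Mapping spaces are based at the evident map.

\subsection{Structure spaces and Pontryagin classes}
For a compact connected oriented smooth manifold $U$, consider the homotopy quotients
\[\calS(U)=\haut_\partial(U)/\Diff_\partial(U),\qquad \calS^t(U)=\haut_\partial(U)/\Homeo_\partial(U).\]
They classify smooth, respectively topological, $U$-bundles with a fiber homotopy trivialization relative to the boundary. Extension by the identity makes both covariant for embeddings of codimension zero, and isotopic embeddings induce homotopic maps. Regarding a bundle over $D^k\times I$ as one over $D^k$ gives the \emph{Gromoll map} $\pi_{k+1}\calS(U)\to\pi_k\calS(U\times I)$, and likewise for $\calS^t$ and for relative groups. By the Alexander trick, $\calS(D^d)\simeq B\Diff_\partial(D^d)$ and $\calS^t(D^d)\simeq*$.

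The stable vertical tangent bundle is a map $\calS^t(U)\to\Map_\partial(U,\BSTop)$. Composing with the rational Pontryagin classes gives homomorphisms
\[x_i\colon\pi_k\calS^t(U)\longrightarrow H^{4i-k}(U,\partial U).\]
They commute with embeddings and, under the suspension isomorphism, with Gromoll maps.

If $\psi\in\pi_k\calS^t(M)$ classifies $E\simeq S^k\times M$, then $p_i(TE)=1\times p_i(TM)+u\times x_i(\psi)$. Since $u^2=0$, for $c$ of degree $4m$ we get
\begin{equation}\label{eq:numbers}
\scpr{c(TE),[E]}=\sum_{i=1}^m\Bigl\langle x_i(\psi)\cup\frac{\partial c}{\partial p_i}(TM),[M]\Bigr\rangle .
\end{equation}
The signature of $E$ is zero, so this number vanishes for $c=\calL_m$. Recall that the signature theorem holds for topological manifolds, and that the coefficient of $p_m$ in $\calL_m$ is nonzero.

\begin{lem}\label{lem:euler}
For a fiber homotopy trivial topological bundle $E\to S^k$ with closed oriented fiber, the vertical Euler class satisfies $e^2=0$.
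\end{lem}

\begin{proof}
The class $e$ is the restriction to the diagonal $E\subset E\times_{S^k}E$ of the Poincar\'e dual of this diagonal. It is therefore preserved by oriented fiber homotopy equivalences, and so it is pulled back from the fiber. There its square vanishes for degree reasons.
\end{proof}

\subsection{Almost smooth bundles}
Let $D\subset\inte U$ be an oriented disc of codimension zero and let $k\ge2$. An \emph{almost smooth $U$-bundle over $S^k$} is an element $\psi\in\pi_k(\calS(U),\calS(D))$. Its \emph{defect} is $\partial\psi\in\pi_{k-1}B\Diff_\partial(D)$. If the defect is torsion, a multiple of $\psi$ comes from $\pi_k\calS(U)$. As $\calS^t(D)$ is contractible, $\psi$ has an underlying topological bundle, so the classes $x_i(\psi)$ are defined.

Let $n\ge3$ and $2n+k=4m$. A smooth $D^{2n}$-bundle over $S^{k-1}$ with trivialized boundary extends to a topological bundle over $D^k$. The total space of the extension is a $4m$-cell, and its vertical tangent bundle is a vector bundle over the boundary of that cell. This describes Morlet's isomorphism
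\[\pi_{k-1}B\Diff_\partial(D^{2n})\cong\pi_{4m}(\BSTop(2n),\BSO(2n)).\]
The class $p_m$ for $m>n$, and the class $p_n-e^2$ for $m=n$, lifts uniquely to the cohomology of this pair. Evaluating it defines
\[q\colon\pi_{k-1}B\Diff_\partial(D^{2n})\otimes\bbQ\longrightarrow\bbQ.\]
For $m<n$ we put $q=0$. Conjugation by a reflection of the disc is an involution on the domain of $q$.

\begin{thm}[Kupers--Randal-Williams]\label{thm:krw}
The map $q$ is injective if $k-1\le4n-10$. It is injective on the $(-1)$-eigenspace of the reflection if $k-1\le6n-14$.
\end{thm}

\noindent The first statement is \cite[Theorem A]{KRW}. For the second, by \cite[Theorem C]{KRW} the kernel of $q$ comes from groups supported in the bands of degrees $[2r(n-2)-1,\,2rn-2]$ with $r\ge2$. Away from overlaps, the reflection acts on these by $(-1)^r$; see \cite[Section 1.2]{KRW}. The band with $r=3$ starts in degree $6n-13$.

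\begin{lem}\label{lem:defect}
If $\dim U=2n$ and $m\ge n$, then every almost smooth $U$-bundle $\psi$ over $S^k$ satisfies $q(\partial\psi)=\pm\scpr{x_m(\psi),[U,\partial U]}$, with a sign depending only on $n$ and $k$.
\end{lem}

\begin{proof}
Embedding $U$ in its double, we may assume that it is closed. The underlying topological bundle $E$ is smooth over one hemisphere. Over the other it is the trivial $(U\setminus\inte D)$-bundle, glued to the $4m$-cell described above. So the vertical tangent bundle is a vector bundle outside this cell, and on the cell it represents $\pm\partial\psi$. Hence $\pm q(\partial\psi)$ is the value on $[E]$ of $p_m$, or of $p_n-e^2$. Now use Lemma~\ref{lem:euler} and \eqref{eq:numbers}.
\end{proof}

\subsection{Embedding calculus}
Let $U$ have dimension $d$. For open sets $W\subset U$ containing $\partial U$, let $T_r\Emb_\partial(W,U)$ be the $r$-th Goodwillie--Weiss approximation of $\Emb_\partial(W,U)$. For $r=1$ it is the space $\Bun_\partial(TW,TU)$ of bundle maps, that is, of maps over $\BO(d)$.

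We call $W$ \emph{thin} if, up to isotopy equivalence, it is obtained from a collar of $\partial U$ by attaching finitely many handles of index at most $d-3$. For thin $W$, the connectivity of
\begin{equation}\label{eq:convergence}
\Emb_\partial(W,U)\longrightarrow T_r\Emb_\partial(W,U)
\end{equation}
tends to infinity with $r$, by Goodwillie--Klein--Weiss \cite{GW,GK}.

Let $\calE_d$ be the little $d$-discs operad, and let $A_r$ be the space of derived automorphisms of its truncation to arities at most $r$. The standard action gives a map $\BO(d)\to BA_r$. Let $\Bun^{A_r}_\partial(TU,TU)$ be the space of self-maps of $U$ over $BA_r$ that are fixed on the boundary. The following theorem is due to Boavida de Brito--Weiss \cite[Theorem 5.1 and Section 6]{BW}; see \cite{KKoperadic} for the operadic formulation.

\begin{thm}\label{thm:square}
There are a space $Z_r$ and a homotopy cartesian square
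\[
\begin{array}{ccc}
T_r\Emb_\partial(U,U)&\longrightarrow&Z_r\\
\downarrow&&\downarrow\\
\Bun_\partial(TU,TU)&\longrightarrow&\Bun^{A_r}_\partial(TU,TU).
\end{array}
\]
\end{thm}

\noindent We need three facts about the rationalized operad $\calE_{d,\bbQ}$. Let $\calA$ be the universal cover of $B\Aut(\calE_{d,\bbQ})$.

\begin{thm}\label{thm:operad}
Let $d\ge6$ be even.
\begin{enumerate}
\item The map from $A_r$ to the derived automorphisms of the $r$-truncation of $\calE_{d,\bbQ}$ is a rationalization on identity components \cite[Section 7]{KKDisc}.
\item For $j\le3d-6$, the group $\pi_j\calA$ is a finite-dimensional rational vector space. It is zero unless $j$ is even and $j\le d$ \cite{FTW,FW}.
\item The map $\BSO(d-2)\to\BSO(d)\to\calA$ is nullhomotopic \cite[Theorem G]{KKPW}.
\end{enumerate}
\end{thm}

\noindent To explain (ii), the cited papers identify $\pi_{j+1}\calA$ with the $j$-th homology of Kontsevich's graph complex $\mathsf{GC}^2_d$. A graph with $g$ loops and $\ell$ edges has degree $dg-\ell$. For $g=1$ the homology is spanned by the polygons with $\ell\equiv1\bmod 4$. For $g\ge2$ it is computed by graphs that are at least trivalent, so $\ell\le3g-3$. Those with $g=2$ vanish because they have an odd symmetry, and the others have degree at least $3d-6$.

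\section{Prescribing Pontryagin classes}\label{sec:prescribing}

\noindent We first construct almost smooth bundles with even-dimensional Spin fibers.

\begin{prop}\label{prop:almost}
Let $U$ be a compact simply connected Spin manifold of dimension $2n\ge6$. Let $k\ge2$ and $2n+k=4m\le6n-6$. Let $x_i\in H^{4i-k}(U,\partial U)$ be given for $i\ge1$, with $x_i=0$ for $i\ge n$. Then there are an integer $\lambda\ge1$ and an almost smooth $U$-bundle $\psi$ over $S^k$ such that $x_i(\psi)=\lambda x_i$ for all $i<m$.
\end{prop}

\noindent The proof occupies the next two subsections, in which $d=2n$.

\subsection{Twisting the tangent bundle}
Let $\overline T_r$ be the homotopy fiber of the map $T_r\Emb_\partial(U,U)\to\Map_\partial(U,U)$ over the identity. Then $\overline T_1\simeq\Omega\Map_\partial(U,\BSO(d))$.

\begin{lem}\label{lem:twist}
For every $r$ there are $\lambda\ge1$ and $\gamma\in\pi_{k-1}\overline T_r$ whose image in $\pi_k\Map_\partial(U,\BSO(d))$ has Pontryagin components $\lambda x_i$.
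\end{lem}

\begin{proof}
The classes $p_1,\dots,p_{n-1},e$ identify the rationalization of $\BSO(d)$ with a product of Eilenberg--MacLane spaces. Rationalization commutes with taking maps from a finite CW pair to a simply connected space \cite[Section II.3]{HMR}. So there is $v\in\pi_k\Map_\partial(U,\BSO(d))$ with $p_i$-components $\lambda x_i$ for $i<n$ and with zero $e$-component. Its $p_i$-components for $i\ge n$ vanish, since $p_n=e^2$.

By Theorem~\ref{thm:operad}(ii), the Postnikov truncation $\tau_{\le3d-6}\calA$ has only even homotopy groups. Its $k$-invariants therefore vanish, and it is a product of spaces $K(\bbQ,j)$ with $j\le d$. By (iii), the classes describing $\BSO(d)\to\tau_{\le3d-6}\calA$ restrict to zero on $\BSO(d-2)$. They are thus scalar multiples of $e$. Consequently $v$ maps to zero in $\pi_k\Map_\partial(U,\tau_{\le3d-6}\calA)$. As $d+k\le3d-6$, it also maps to zero in $\pi_k\Map_\partial(U,\calA)$.

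By (i), the image of $v$ in $\pi_k\Map_\partial(U,BA_r)$ is torsion. After passing to a multiple we may assume that it is zero. Now take homotopy fibers over $\Map_\partial(U,U)$ in Theorem~\ref{thm:square}. The resulting square is cartesian and has bottom row
\[\Omega\Map_\partial(U,\BO(d))\longrightarrow\Omega\Map_\partial(U,BA_r).\]
Hence $v$ lifts to $\overline T_r$.
\end{proof}

\subsection{Moving the obstruction into a disc}
Let $P\subset\inte U$ be a compact connected submanifold of codimension zero, and put $K=U\setminus\inte P$. The vertical tangent bundle, restricted to $K$, defines a homomorphism
\[t_K\colon\pi_k(\calS(U),\calS(P))\longrightarrow\pi_k\Map_{\partial U}(K,\BSO(d)).\]

We use the following model for the domain. Let $X(P)$ be the space of maps $f\colon U\to U$ fixing $\partial U$ such that $f|_K$ is a smooth embedding and $f(P)$ is disjoint from $f(K\setminus\partial P)$. We use the smooth topology on $f|_K$. By isotopy extension, $X(P)\to\Emb_\partial(K,U)$ is a fiber bundle, and its fiber over the inclusion is $\Map_\partial(P,P)$. Thus
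\[\Diff_\partial(U)\times_{\Diff_\partial(P)}\haut_\partial(P)\]
is a union of components of $X(P)$. Its homotopy quotient by $\Diff_\partial(U)$ is $\calS(P)$.

Let $\overline X(P)$ be the homotopy fiber of $X(P)\to\Map_\partial(U,U)$ over the identity. We obtain an isomorphism
\begin{equation}\label{eq:model}
\pi_{k-1}\overline X(P)\cong\pi_k(\calS(U),\calS(P)),
\end{equation}
natural for inclusions of the submanifolds $P$. We choose its sign so that $t_K$ corresponds to taking the derivative of $f|_K$.

\begin{lem}\label{lem:lift}
Let $P_0,P_1,P_2$ be submanifolds as above with thin complements, such that $P_1$ and $P_2$ are disjoint and lie in $\inte P_0$. Put $K_a=U\setminus\inte P_a$. If $r$ is large enough, every $\gamma\in\pi_{k-1}\overline T_r$ determines classes $\xi_a\in\pi_k(\calS(U),\calS(P_a))$ with the following properties:
\begin{enumerate}
\item both $\xi_1$ and $\xi_2$ map to $\xi_0$;
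\item $t_{K_a}(\xi_a)$ is the restriction to $K_a$ of the image of $\gamma$ in $\pi_{k-1}\overline T_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge each $K_a$ by a small open collar to an open set $K_a^+$. Choose a Riemannian metric that is a product near the three disjoint frontiers of these sets. Cover $P_0$ by finitely many small convex open balls $B_1,\dots,B_N\subset\inte U$. For nonempty $S\subset\{1,\dots,N\}$ put
\[B_S=\bigcap_{s\in S}B_s,\qquad W_{a,S}=K_a^+\cup B_S.\]
Each $W_{a,S}$ is thin. Indeed, if $B_S$ misses $K_a^+$, then $W_{a,S}$ is the disjoint union of $K_a^+$ and at most one open ball. Otherwise, contracting $B_S$ along geodesics towards a point of $B_S\cap K_a^+$ shows that $K_a^+\subset W_{a,S}$ is an isotopy equivalence.

Let $X(P_a;B_S)$ be defined like $X(P_a)$, but with maps defined only on $K_a\cup B_S$. Write $F=\Emb_\partial(-,U)$. Restriction gives a zigzag
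\begin{multline*}
T_rF(U)\longrightarrow\holim_ST_rF(W_{a,S})\xleftarrow{\ \alpha\ }\holim_SF(W_{a,S})\\
\longrightarrow\holim_SX(P_a;B_S)\xleftarrow{\ \beta\ }X(P_a).
\end{multline*}
The indexing poset is finite, so by \eqref{eq:convergence} the map $\alpha$ is $k$-connected for large $r$.

The map $\beta$ is a weak equivalence. To see this, note that all spaces involved are fiber bundles over $\Emb_\partial(K_a,U)$ and that the indexing poset is contractible. The fiber of $X(P_a;B)$ over an embedding $f$ consists of the maps from $B\cap P_a$ to the closed complement of $f(K_a)$ which extend $f$ on $B\cap\partial P_a$. As a functor of $B$, this mapping space takes finite open covers to homotopy limits.

The zigzag is natural for the inclusions $P_1,P_2\subset P_0$. Its terms map compatibly to
\[\holim_S\Map_\partial(K_a\cup B_S,U)\simeq\Map_\partial(U,U)\]
and to $\Bun_\partial(TK_a,TU)$, over $\Map_\partial(K_a,U)$. Take homotopy fibers over $\Map_\partial(U,U)$ and apply $\pi_{k-1}$. Then $\alpha$ and $\beta$ become isomorphisms, and \eqref{eq:model} gives the classes $\xi_a$.
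\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Let $P_1\subset\inte U$ be a boundary connected sum of tubular neighborhoods of embedded $2$-spheres generating $\pi_2U$, or a disc if $\pi_2U=0$. By general position there is a disjoint isotopic copy $P_2$. Let $P_0\cong P_1\natural P_2$ be obtained by joining the two with a $1$-handle and adding a collar.

Each $\partial P_a$ and each $K_a$ is simply connected, and $H_2(K_a,\partial P_a;\bbZ)=H_2(U,P_a;\bbZ)=0$. So $(K_a,\partial P_a)$ is $2$-connected. Since $d\ge6$, the cobordism $K_a$ is built on $\partial P_a$ from handles of index at least $3$ \cite[Theorem 3]{Wall}. Turning the handles upside down shows that $U\setminus P_a$ is thin.

Choose $r$ by Lemma~\ref{lem:lift} and then $\gamma$ by Lemma~\ref{lem:twist}. We obtain classes $\xi_a$, with boundaries $\partial\xi_a\in\pi_{k-1}\calS(P_a)$.

Because $U$ is Spin, $P_2$ is a boundary connected sum of copies of $S^2\times D^{d-2}$. It therefore embeds in a disc. This gives an embedding
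\[j\colon P_0\cong P_1\natural P_2\longrightarrow P_1\natural D^d\cong P_1.\]
Writing $\iota_a\colon P_a\to P_0$ for the inclusions, $j\iota_1$ is isotopic to the identity, and $j\iota_2$ has image in a disc $D\subset\inte P_1$. Hence
\[\partial\xi_1=j_*\iota_{1*}\partial\xi_1=j_*\partial\xi_0=j_*\iota_{2*}\partial\xi_2\]
comes from $\pi_{k-1}\calS(D)$. By the exact sequence of the triple $(\calS(U),\calS(P_1),\calS(D))$, the class $\xi_1$ lifts to an almost smooth bundle $\psi$.

By Lemma~\ref{lem:lift}(ii), the classes $x_i(\psi)$ and $\lambda x_i$ agree in $H^{4i-k}(K_1,\partial U)$. Their difference comes from $H^{4i-k}(U,K_1)\cong H_{4(m-i)}(P_1)$, which is zero for $i<m$.
\end{proof}

\subsection{Spin submanifolds carrying a cohomology class}
We return to the closed manifold $M$ of arbitrary dimension $d\ge6$.

\begin{lem}\label{lem:carrier}
There is a compact simply connected Spin submanifold $U\subset M$ of codimension zero such that $H^b(U,\partial U)\to H^b(M)$ is onto for all $b\ge2$.
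\end{lem}

\begin{proof}
We may assume that $w_2(M)\neq0$. The inclusion
\[M_\bbQ\vee K(\bbZ/2,2)\longrightarrow M_\bbQ\times K(\bbZ/2,2)\]
is an integral homology equivalence of simply connected spaces, by the K\"unneth theorem. So the rationalization map and $w_2$ together lift to the wedge. Replace the wedge point by an interval and make the lift transverse to its midpoint. This splits $M$ along a hypersurface as $U\cup_\Sigma U'$, where
\begin{equation}\label{eq:split}
w_2|_U=0\qquad\text{and}\qquad H^b(M)\to H^b(U')\text{ is zero for }b\ge2.
\end{equation}

These conditions persist when handles of index at most $1$ are moved from one side to the other, because attaching such handles does not change cohomology in degrees $\ge2$. Move first the handles of index at most $1$ of $(U',\Sigma)$, and then those of $(U,\Sigma)$. Seen from the new $\Sigma$, the second step adds to $U'$ only handles of index at least $d-1$. So both pairs are now $1$-connected, and $\Sigma$ is connected. By homotopy excision \cite[Theorem 4.23]{Hatcher}, the map $\pi_2(U',\Sigma)\to\pi_2(M,U)$ is onto.

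The homotopy fiber $\widehat M$ of $w_2\colon M\to K(\bbZ/2,2)$ is simply connected, and $U\to M$ lifts to it. Choose discs in $\widehat M$ that bound a finite set of generators of $\pi_1U$. Their images in $(M,U)$ can be deformed into $(U',\Sigma)$ and then made disjointly embedded. Attach them to $U$ as $2$-handles. The new $U$ is simply connected and still lifts to $\widehat M$, while $U'$ has become smaller. So \eqref{eq:split} still holds, and the claim follows from the exact sequence of $(M,U')$.
\end{proof}

\begin{lem}\label{lem:framed}
Let $z\in H^b(M)$ be nonzero, with $b$ odd and $3\le b\le d-4$. Then there is an embedding $N\times D^b\subset M$, with $N$ closed, simply connected and Spin, whose Thom class maps to a nonzero multiple of $z$.
\end{lem}

\begin{proof}
Lift $z$ to $H^b(U,\partial U)$, with $U$ as in Lemma~\ref{lem:carrier}. Since $b$ is odd, Serre's theorem shows that a nonzero multiple of the lift is induced by a map $(U,\partial U)\to(S^b,*)$. Transversality gives a normally framed submanifold $N\subset\inte U$.

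We make $N$ simply connected by framed surgeries inside $U$ on $0$- and $1$-spheres. The required arcs and discs exist because $U$ is simply connected. They can be embedded with interiors disjoint from $N$, because $d\ge5$ and $b\ge3$. The obstructions to extending the framing lie in $\pi_0$ and $\pi_1$ of Stiefel manifolds, which are simply connected because $\dim N\ge4$. Finally, $N$ is Spin since $U$ is.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}
Put $\varepsilon=d-2n\in\{0,1\}$ and $l=k+\varepsilon$, so that $2n+l=4m$ and $l\ge2$. We may assume that $x\neq0$. If $d$ is odd, this forces $k\le4n-7$, since $H^1(M)=0$. Hence $4m\le6n-6$ for either parity of $d$.

For each $i<m$ with $x_i\ne0$ we choose a compact simply connected Spin manifold $U_i$ of dimension $2n$, an oriented embedding $U_i\times I^\varepsilon\subset M$, and a class in $H^{4i-l}(U_i,\partial U_i)$ that maps to $x_i$. There are three cases.
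\begin{itemize}
\item If $d$ is even and $M$ is Spin, take $U_i=M$.
\item If $d$ is even and $M$ is not Spin, use Lemma~\ref{lem:carrier}. Here $x_i$ has degree at least $2$ by assumption.
\item If $d$ is odd, take $U_i=N\times D^{b-1}$ from Lemma~\ref{lem:framed}, with $b=4i-k$.
\end{itemize}
Proposition~\ref{prop:almost} gives almost smooth $U_i$-bundles $\psi_i$ over $S^l$. For $j<m$, the class $x_j(\psi_i)$ maps to $\lambda x_i$ if $j=i$ and is zero otherwise. Passing to multiples, we can use the same $\lambda$ for all $i$.

If $d$ is odd we make one modification. Let $\rho$ be a reflection of the factor $D^{b-1}$ of $U_i$, and choose the disc $D\subset U_i$ to be a $\rho$-invariant disc around a fixed point. Conjugation by $\rho$ changes the sign of every $x_j(\psi_i)$, because $\rho$ acts by $-1$ on $H^*(U_i,\partial U_i)$. Replace $\psi_i$ by $\psi_i-\rho_*\psi_i$. This doubles $\lambda$ and places the defect in the $(-1)$-eigenspace.

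Let $o_i\in\pi_{l-1}B\Diff_\partial(D^{2n})$ be the defects. For even $d$ we have $l-1\le4n-10$. For odd $d$ we have $l-1=k\le6n-14$. Indeed, this follows from $k\le4n-7$ if $n\ge4$, and for $n=3$ only $k=1$ remains. So by Theorem~\ref{thm:krw}, the map $q$ is injective on the rational span of the $o_i$.

Suppose first that $m<n$. Then $q=0$, so all $o_i$ are torsion. After increasing $\lambda$, each $\psi_i$ lifts to $\pi_l\calS(U_i)$. Apply the Gromoll map if $d$ is odd, extend to $M$, and add the results. We get $\psi\in\pi_k\calS(M)$ with $x_i(\psi)=\lambda x_i$ for $i<m$. The right side of \eqref{eq:numbers} for $c=\calL_m$ vanishes both for $(x_i(\psi))$ and for $(\lambda x_i)$. It follows that $x_m(\psi)=\lambda x_m$ as well.

Now suppose that $m\ge n$, so that $k\ge5$. After ambient isotopies, all the discs $D\times I^\varepsilon\subset M$ coincide. We form the same sum in the relative group and obtain an almost smooth $M$-bundle $\psi$ with $x_i(\psi)=\lambda x_i$ for $i<m$. Its defect is $\sum o_i$, or the Gromoll image of this sum. Apply \eqref{eq:numbers} with $c=\calL_m$ to the underlying topological bundle. Since $\delta_M\calL_m(x)=0$, we get $x_m(\psi)=0$. Lemma~\ref{lem:defect} then gives
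\[q\Bigl(\sum_io_i\Bigr)=\pm\sum_i\scpr{x_m(\psi_i),[U_i,\partial U_i]}=\pm\scpr{x_m(\psi),[M]}=0.\]
So the defect of $\psi$ is torsion, and a multiple of $\psi$ is the required smooth bundle.\qed

\section{The top Pontryagin class}

\subsection{Proof of Theorem \ref{thm:vanishing}}
In this subsection $d=2n+1$ and cohomology has real coefficients. Put $H=H^*(M)$, and let $J\subset H\otimes H$ be the kernel of the cup product. The Poincar\'e dual $\Delta\in H\otimes H$ of the diagonal lies in $J$, since $\chi(M)=0$. Theorem~\ref{thm:vanishing} follows from the next two statements.

\begin{lem}\label{lem:square}
If $y\in H$ has positive even degree, then $(y\otimes1)\Delta\in J^2$.
\end{lem}

\begin{proof}
The quotient $J/J^2$ is an $H$-module, and $b\mapsto\bar b=1\otimes b-b\otimes1$ is a derivation $H\to J/J^2$. Choose a homogeneous basis $\{a\}$ of $H$, with dual basis $\{a^*\}$. Then $\Delta=\sum\pm a\otimes a^*$, where the signs depend only on the degree of $a$. As $\sum\pm aa^*=0$, the class of $\Delta$ in $J/J^2$ is $\sum\pm a\,\overline{a^*}$.

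Let $\phi$ be a linear form on $J/J^2$ supported in degree $d+|y|$. By Poincar\'e duality, the formula $\scpr{a\,\theta(b),[M]}=\phi(a\bar b)$ defines a derivation $\theta$ of $H$ of degree $-|y|$. We have
\[\phi\bigl((y\otimes1)\Delta\bigr)=\sum\pm\scpr{a\,y\,\theta(a^*),[M]}.\]
This is a signed sum of the traces of $y\theta$ on the homogeneous parts of $H$.

Now $\theta(y)$ is a scalar. If $s\ge1$ is minimal with $y^s=0$, then $0=\theta(y^s)=sy^{s-1}\theta(y)$, so $\theta(y)=0$. Hence $(y\theta)^s=y^s\theta^s=0$, and all the traces vanish. As $\phi$ was arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:propagator}
Let $E$ and $h$ be as in Theorem~\ref{thm:vanishing}, and let $y\in H$ have even degree $d+k-4n\ge0$. If $(y\otimes1)\Delta\in J^2$, then $\scpr{p_n(TE)\cup h^*y,[E]}=0$.
\end{prop}

\begin{proof}
We may assume that $h$ is smooth and is the identity on the fiber $M$ over the base point. Put $Y=E\times_{S^k}E$ and $g=h\times h\colon Y\to M\times M$. Let $C$ be the oriented real blow-up of $Y$ along the diagonal $E$. Its boundary is the sphere bundle of the vertical tangent bundle of $E$.

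Call a form on $M\times M$ \emph{admissible} if it vanishes near the diagonal. The admissible forms are an algebra with cohomology $J$, and their pullbacks under $g$ vanish near the diagonal of $Y$. Choose a closed admissible form $\vartheta$ representing $\Delta$. Let $y_1$ be a closed form pulled back from the first factor that represents $y\otimes1$.

\emph{The propagator.} By fiber homotopy triviality, $g^*\vartheta$ is Poincar\'e dual to the diagonal of $Y$, up to sign. So there is a form $\omega$ of degree $2n$ on $C$ with $d\omega=g^*\vartheta$. It is closed near $\partial C$.

Let $\epsilon$ be the Euler class along the fibers of the $S^{2n}$-bundle $\partial C\to E$. It has fiber integral $2$, and $\epsilon^2=p_n(TE)$. After subtracting from $\omega$ a closed form pulled back from the first factor of $Y$, we have $[\omega|_{\partial C}]=s\epsilon$ for some $s\in\bbR$. If $s$ were zero, we could arrange that $\omega$ vanishes near $\partial C$. Then $g^*\vartheta$ would be exact on $Y$, which is impossible because the diagonal is a retract of $Y$. So $s\neq0$, and Stokes' theorem gives
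\begin{equation}\label{eq:stokes}
\pm2s^3\scpr{p_n(TE)\cup h^*y,[E]}=\int_{\partial C}\omega^3g^*y_1=3\int_C\omega^2g^*(\vartheta y_1).
\end{equation}

\emph{Comparison with one fiber.} Let $\omega_0$ be the restriction of $\omega$ to the fiber of $C$ over the base point. For a closed admissible form $\alpha$, the form $\omega_0\alpha$ is admissible, and
\[\varphi(\alpha)=\omega\,g^*\alpha-g^*(\omega_0\alpha)\]
is a smooth closed form on $Y$. It restricts to zero on the fiber $M\times M$, so its class is divisible by $u$. Hence $\int_Y\varphi(\alpha)\varphi(\beta)=0$ for closed admissible $\alpha$ and $\beta$. Forms of degree $\dim Y>2d$ on $M\times M$ are zero, so expanding the product gives
\[\int_C\omega^2g^*(\alpha\beta)=2\int_C\omega\,g^*(\omega_0\alpha\beta).\]
For admissible $\mu$, Stokes' theorem gives
\[\int_C\omega^2g^*d\mu=-2\int_C\omega\,g^*(\vartheta\mu).\]

By assumption $\vartheta y_1=\sum\alpha_j\beta_j+d\mu$, with all forms on the right admissible and with $\alpha_j,\beta_j$ closed. Therefore
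\[\int_C\omega^2g^*(\vartheta y_1)=2\int_C\omega\,g^*\nu,\qquad\text{where }\nu=\omega_0\vartheta y_1-d(\omega_0\mu).\]
The admissible form $\nu$ has degree $2d-1+|y|$. If $|y|>0$, then $\nu=0$. If $|y|=0$, then $\nu$ is closed because $\vartheta^2=0$. Since $M$ is simply connected, $J$ vanishes in degree $2d-1$, so $\nu=d\nu'$ with $\nu'$ admissible. Then $\int_C\omega\,g^*\nu=-\int_Cg^*(\vartheta\nu')=0$ for degree reasons. In both cases \eqref{eq:stokes} vanishes.
\end{proof}

\begin{example}\label{ex:sharp}
Let $M=\mathbb{CP}^2\times S^3\times S^3\times S^3$, so that $d=13$. Take $k=11$, so that $m=n=6$. The class $\Delta$ is the product of the diagonal classes of the factors, and three of these lie in $J$. By Proposition~\ref{prop:propagator} with $y=1$, the class $p_6$ is not $h$-spherical for $M$, although $p_1(TM)\neq0$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
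Let $E$ be classified by $\psi\in\pi_k\calS(M)$. The vertical tangent bundle has rank $d$, so $x_i(\psi)=0$ for $i>n$. If $d$ is even, then also $x_n(\psi)=0$ by Lemma~\ref{lem:euler}. If $d$ is odd, then $m\ne n$ because $k\neq d-2$. The term with $i=n$ in \eqref{eq:numbers} is absent if $m<n$. If $m>n$, it vanishes by Theorem~\ref{thm:vanishing}, applied to $y=\frac{\partial c}{\partial p_n}(TM)$.

Thus $[E]=\Phi(x)$ for $x=(x_i(\psi))_{i<n}$, and $\delta_M\calL_m(x)$ is the signature of $E$, which is zero. This proves one inclusion. The other is Theorem~\ref{thm:realize}, unless $d$ is even and $k>2d-4$, in which case $V_{M,k}=0$. Finally, a linear form vanishes on $\ker\delta_M\calL_m$ exactly when it is a multiple of $\delta_M\calL_m$.\qed

\section{Application to monomials and to \texorpdfstring{$\calR_C(M)$}{spaces of metrics}}

\noindent Let $\calK$ be a multiplicative sequence, and let $a_i$ be the coefficient of $p_i$ in $\calK_i$. For $x\in V_{M,k}$ define $z_i\in H^{4i-k}(M)$ by $\sum x_i=p(TM)\sum z_i$. Multiplicativity gives
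\begin{equation}\label{eq:genus}
\delta_M\calK_m(x)=\Bigl\langle\calK(TM)\cup\sum_ia_iz_i,[M]\Bigr\rangle .
\end{equation}
Write $\eta(s)=(1-2^{1-s})\zeta(s)$. The numbers $\eta(2i)$ are positive and increase to $1$. By the formulas of \cite[\S1]{Hirzebruch},
\[a_i=(2/\pi)^{2i}\eta(2i)\quad\text{for }\calL,\qquad a_i=-(2\pi)^{-2i}\zeta(2i)\quad\text{for }\ahat.\]

\begin{proof}[Proof of Corollary~\ref{cor:monomials}]
The condition $k\le d-3$ is equivalent to $m<n$, and it implies the conditions on $k$ in Theorems~\ref{thm:main} and~\ref{thm:realize}. So $V_{M,k}$ contains the summand $H^d(M)$, on which $\delta_M\calL_m$ is nonzero.

For a monomial $p\ne p_m$, the form $\delta_Mp$ vanishes on this summand. Hence $p$ is $h$-spherical if and only if $\delta_Mp\ne0$. By Poincar\'e duality this means that some $\frac{\partial p}{\partial p_i}(TM)$ is nonzero, which proves (i).

If all rational Pontryagin classes of $M$ vanish, every $\delta_Mc$ is a multiple of $\delta_M\calL_m$. Otherwise let $p_j(TM)$ be the first nonzero one. Take $x$ with only two components $x_{m-j}$ and $x_m$, such that $\scpr{x_{m-j}p_j(TM),[M]}=1$, and put $B=\scpr{x_m,[M]}$. Then \eqref{eq:genus} becomes
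\[\delta_M\calK_m(x)=a_m\Bigl(B-1+\frac{a_ja_{m-j}}{a_m}\Bigr).\]
The quotient $a_ja_{m-j}/a_m$ lies in $(0,1)$ for $\calL$ and is negative for $\ahat$. So the value of $B$ for which $\delta_M\calL_m(x)=0$ is nonzero, and for this value $\delta_M\ahat_m(x)\neq0$. By the minimality of $j$, the nonzero monomial numbers of $\Phi(x)$ are exactly $p_jp_{m-j}$ and $p_m$. Theorem~\ref{thm:realize} provides the bundle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curvature}]
We use Hitchin's argument; compare \cite[Remark 1.5]{HSS}. By Theorem~\ref{thm:main} there is a fiber homotopy trivial bundle with $\ahat\ne0$. Let $f\in\pi_{k-1}\Diff(M)$ be its clutching class. If the orbit map had finite image, the bundle clutched by some nonzero multiple of $f$ would carry a fiberwise metric of positive scalar curvature. Its total space would then admit positive scalar curvature. But this total space is Spin, being homotopy equivalent to $S^k\times M$, and it has nonzero $\ahat$-genus. This contradicts Lichnerowicz's theorem.

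The case $k\le d-3$ is covered by Corollary~\ref{cor:monomials}. Now let $M=\mathbb{OP}^2$ and $k=4s$ with $s\in\{4,5\}$. We have $p(TM)=1+6v+39v^2$ for a generator $v\in H^8(M;\bbZ)$. The signature of $M$ is $1$ and its $\ahat$-genus is $0$. The space $V_{M,k}$ is two-dimensional, with coordinates given by $z_s=\alpha$ and $z_{s+2}=\beta v$. The condition $x_{s+4}=0$ means that $z_{s+4}=-(39\alpha+6\beta)v^2$. So \eqref{eq:genus} reads
\[\delta_M\calK_m=\bigl(a_s\calK[M]-39a_{s+4}\bigr)\alpha+6\bigl(a_2a_{s+2}-a_{s+4}\bigr)\beta.\]
The ratio of the coefficient of $\alpha$ to that of $\beta$ is
\begin{align*}
\frac{39\,\zeta(2s+8)}{6\bigl(\zeta(4)\zeta(2s+4)+\zeta(2s+8)\bigr)}&<\frac{39}{12}&&\text{for }\ahat,\\
\frac{39\,\eta(2s+8)-(\pi/2)^8\eta(2s)}{6\bigl(\eta(2s+8)-\eta(4)\eta(2s+4)\bigr)}&>\frac{1.8}{0.33}&&\text{for }\calL.
\end{align*}
For the second estimate we used $(\pi/2)^8<37.1$, $\eta(4)>0.947$ and $\eta(12)>0.999$. The two ratios differ, so the two forms are linearly independent.
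\end{proof}

\end{document}
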